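# Analytic universal relations between the $f$-mode of neutron stars and tidal deformability

Claude

*Autonomous unpublished manuscript*

## Abstract

The relations giving the frequency and damping rate of the fundamental ($f$) mode in terms of the dimensionless tidal deformability $\Lambda$ are known in general relativity from fits to numerical models. We derive both with no adjustable parameter. The quadrupolar polar perturbations of the incompressible relativistic star are reduced exactly to short recurrences, which we solve through fourth post-Newtonian (4PN) order, including tail logarithms. At five values spanning $30\le\Lambda\le3000$, the formulas agree with the fits of Sotani and Kumar for realistic equations of state (EOSs) to 0.4% in frequency and 2% in damping rate. For an arbitrary barotropic EOS we also derive a 1.5PN sum rule expressing $\Lambda$ through the mode frequencies and damping times. It gives a three-parameter relation whose Newtonian variation between the incompressible star and the $n=1$ polytrope is 0.03%, compared with 1.1% for the two-parameter damping relation.

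## I. Introduction

Binary neutron star mergers such as GW170817 constrain the tidal deformability [1], and future detectors may also measure stellar oscillations. Both depend on the unknown EOS, so relations between them that hardly depend on it are useful for asteroseismology.

Chan et al. [2] found such a relation for the $f$-mode frequency and attributed it to the near incompressibility of neutron stars. Sotani and Kumar [3] fitted both the frequency and the damping rate to 1% for canonical stars, using twelve coefficients. Later fits refine these relations, for example with stiffness corrections [4]. The frequency-dependent tidal response has recently been computed numerically and matched to effective field theory [5]. It has also been bounded by analyticity [6,7].

Much less is known analytically. The static deformability of the incompressible star is available as a series in the compactness [8]. Its quasinormal modes have been computed numerically [9], its damping time is known at leading order [10], and nonradial oscillations have been studied at 1PN order [11]. We know of no published derivation of the two relations at the accuracy of the fits.

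In this study we obtain three results:

1. An exact eigenvalue equation for the quadrupolar polar modes of the incompressible star, Eq. (13).
2. The $f$-mode frequency and damping rate as functions of $\Lambda$ through 4PN order, Eqs. (19) and (22).
3. A sum rule, Eq. (26), which gives the EOS dependence of the relation among frequency, damping rate and $\Lambda$ through 1.5PN order.

Section II describes the background star, Sec. III derives the relations, and Sec. IV concludes. We set $c=G=1$ and use the signature $(-,+,+,+)$. A term of relative size $(M/R)^n$ is called $n$PN.

## II. Neutron star models

Following Refs. [2,8], we take as reference the star of constant energy density $\varepsilon$. Other EOSs are treated in Sec. III D. In the length unit $8\pi\varepsilon=3$, the interior metric is

$$ds^2=-N^2dt^2+d\chi^2+\sin^2\!\chi\,\hat g_{AB}\,d\theta^Ad\theta^B,\qquad N=\tfrac12(3\cos\chi_1-\cos\chi).\tag{1}$$

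The surface is at $\chi_1$, with $R=\sin\chi_1$ and $2M=R^3$. The spatial metric $h_{ab}$ is that of the unit three-sphere, the Weyl tensor vanishes, and $D_aD_bN=\frac12\cos\chi\,h_{ab}$.

Let $C=M/R$ and $x=1-\cos\chi$. The surface value of $x$ is $z=1-\sqrt{1-2C}$, and

$$N=N_0+\tfrac12x,\qquad N_0=1-\tfrac32z,\qquad \kappa\equiv4\pi(\varepsilon+p)N=\tfrac32(1-z).$$

The tidal deformability $\lambda=M^5\Lambda$ of this star is given by [8]

$$2\Lambda C^5=1-\frac{40}{7}C+\frac{5030}{441}C^2-\frac{103100}{11319}C^3+\frac{6694700}{3090087}C^4+\dots\tag{2}$$

With $\zeta=(2\Lambda)^{-1/5}$, the inverse series is

$$\frac1C=\frac1\zeta+\frac87+0.33107\,\zeta-0.02862\,\zeta^2+0.01959\,\zeta^3+\dots\tag{3}$$

When we apply our formulas to a realistic star, $C$ means this function of $\Lambda$, not the actual compactness.

## III. Quasinormal modes and universal relations

We consider quadrupolar polar perturbations proportional to $e^{-i\omega t}$, and define

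$$\Omega=\frac{\omega^2R^3}{2M},\qquad k=\omega^2R^2=2C\Omega .$$

In the unit of Eq. (1), $\Omega=\omega^2$.

### A. Interior solution

Vorticity is conserved, so it vanishes for $\omega\ne0$. We use comoving coordinates and slices orthogonal to the flow. The expansion vanishes because the fluid is incompressible, and the Euler equation keeps $\kappa$ constant. Hence $\dot h_{ab}=2N\sigma_{ab}$, where $\sigma$ is the shear and a dot denotes $\partial_t$.

The shear and the electric and magnetic Weyl tensors $E$ and $H$ vanish in the background, so they are gauge invariant. The linearized covariant equations [12] state that all three are transverse and traceless, and that

$$\begin{aligned}
&H=\operatorname{curl}\sigma,\qquad \dot E=N\operatorname{curl}H+2\nabla N\times H-\kappa\sigma,\\
&\dot H=-N\operatorname{curl}E-2\nabla N\times E,\\
&\dot\sigma_{ab}=D_{\langle a}D_{b\rangle}N-NE_{ab},\qquad (D^2+3)N=3\kappa .
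\end{aligned}\tag{4}$$

Here $(n\times T)_{ab}=\epsilon_{cd(a}n^cT_{b)}{}^d$, the curl is $D\times$, and angle brackets denote the trace-free part.

Let $Y$ be a quadrupolar harmonic and $Y_{AB}=(\hat\nabla_A\hat\nabla_B+3\hat g_{AB})Y$. Let $S_A$ and $S_{AB}$ be the axial counterparts of $\hat\nabla_AY$ and $Y_{AB}$, oriented so that $e_\chi\times S=\hat\nabla Y$. Write $s=\sin\chi$ and use a prime for $d/d\chi$. Solving the divergence condition gives the general polar and axial transverse traceless tensors:

$$\begin{aligned}
T[u]:&\quad T_{\chi\chi}=\frac{uY}{s^3},\quad T_{\chi A}=\frac{u'}{6s}\hat\nabla_AY,\quad T_{AB}=-\frac{uY}{2s}\hat g_{AB}+\frac{(su')'-3u/s}{12}Y_{AB},\\
T^*[v]:&\quad T^*_{\chi A}=\frac{v}{6s}S_A,\quad T^*_{AB}=\frac{(sv)'}{12}S_{AB}.
\end{aligned}\tag{5}$$

They satisfy $\operatorname{curl}T^*[v]=T[v]$ and $\operatorname{curl}T[u]=T^*[Lu]$, where $L=-d^2/d\chi^2+6/s^2$.

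Put $\sigma=T[u]$, $H=T^*[v]$ and $\dot E=T[w]$. The relation $H=\operatorname{curl}\sigma$, the $\chi\chi$ component of the $\dot E$ equation, and the $\chi A$ component of the $\dot H$ equation give

$$v=Lu,\qquad w=Nv-\kappa u,\qquad \Omega v=NLw-N'w'.\tag{6}$$

The time derivative of the lapse equation is

$$(D^2+3)\dot N=2D_a(N\sigma^{ab}D_bN)=2N'^2\sigma_{\chi\chi}.$$

Now set $(u,v,w)=s^3(U,V,W)$ and $\dot N=\frac12s^2\Pi Y$. The operator $L$ becomes

$$\mathcal L=-x(2-x)\partial_x^2-7(1-x)\partial_x+9,$$

and the lapse equation becomes $(4-\mathcal L)\Pi=U$. Expand $U$, $V$, $W$, $\Pi$ and $G\equiv\mathcal LW$ in powers $x^j$. With $a_j=(j+1)(2j+7)$, we obtain

$$\begin{aligned}
N_0V_j&=W_j-\tfrac12V_{j-1}+\kappa U_j,\\
N_0G_j&=\Omega V_j-\tfrac12G_{j-1}+(j+\tfrac32)W_j-(\tfrac j2+1)W_{j-1},\\
a_jU_{j+1}&=(j+3)^2U_j-V_j,\\
a_jW_{j+1}&=(j+3)^2W_j-G_j,\\
a_j\Pi_{j+1}&=(j+1)(j+5)\Pi_j+U_j .
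\end{aligned}\tag{7}$$

The constant $\Pi_0$ follows from the time derivative of the shear equation at the center. There $\sigma$, $\dot E$ and $D_{\langle a}D_{b\rangle}\dot N$ are the same tensor multiplied by $U_0$, $W_0$ and $\Pi_0$. The variation of the connection does not contribute, and that of the metric in the trace term contributes $-N_0\sigma$. Therefore

$$\Pi_0=(N_0-\Omega)U_0+N_0W_0 .\tag{8}$$

Equations (7) and (8) leave two free constants. This is the number of regular polar solutions [13], and a perturbation with $\sigma=0$ is trivial, so the recurrences generate all of them. The only finite singular points of the system are $x=0$, $2$ and $-2N_0$. The series thus converge at the surface for $z<1/2$, that is, for $C<3/8$.

The pressure vanishes on the comoving surface. Since $(\varepsilon+p)N$ is constant, the surface condition is simply

$$\Pi(z)=0 .\tag{9}$$

This selects one solution. By Eq. (5), the trace-free angular parts of its Weyl tensor at the surface are $\dot E_{AB}=R^2\Phi Y_{AB}/12$ and $H_{AB}=R^3PS_{AB}/12$, with

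$$\begin{aligned}
\Phi&=\sum_jz^j\big[(4j^2+12j+6)W_j-(j+1)(j+2)(4W_{j-1}-W_{j-2})\big],\\
P&=\sum_jz^j\big[(2j+4)V_j-(j+3)V_{j-1}\big].
\end{aligned}\tag{10}$$

### B. Exterior solution and matching

The junction conditions make the jump of the Weyl tensor algebraic in the jump $\varepsilon u_au_b$ of the stress tensor and in the surface normal. That jump is invariant under rotations about the normal. The components (10), which have spin weight two, are therefore continuous.

Outside the star we describe the polar perturbation by the Regge–Wheeler function $X$, the Chandrasekhar transform of the Zerilli function. Let $X_*=dX/dr_*$. At $r=R$ the two radiative Weyl scalars are proportional, with a common factor, to $(1\pm iM\omega/2)(\mathcal A\pm i\omega R\mathcal B)$ [14], where

$$\mathcal A=[6(1-2C)(1-C)-2k]X+2(1-3C)RX_*,\qquad \mathcal B=2RX_*+2(1-3C)X .$$

The factor $1\pm iM\omega/2$ is the normalized Teukolsky–Starobinsky constant. Taking the sum and difference of the two scalars gives

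$$\frac{\Phi}{P}=\frac{\mathcal A-kC\mathcal B/2}{\mathcal B+C\mathcal A/2}.\tag{11}$$

Solving for the logarithmic derivative, we find $RX_*/X=B/\Xi-1+3C$, with

$$B=P-\tfrac12C\Phi,\qquad \Xi=\frac{\Phi+\frac12kCP-(1-3C)B}{2-3C-3C^2-k}.\tag{12}$$

For the outgoing solution, define $\delta=2+r\,\partial_r\ln X_{\rm out}$. The quasinormal modes are the roots of the exact equation

$$\boxed{\mathcal D\equiv B+\big[1-C-(1-2C)\,\delta(R)\big]\,\Xi=0 .}\tag{13}$$

**Interior expansion.** Each PN order requires one more step of Eq. (7). Write $\Pi(z)=\Pi^VV_0+\Pi^WW_0/N_0$, and satisfy Eq. (9) by choosing $V_0=6\Pi^W$ and $W_0/N_0=-6\Pi^V$. Four steps give

$$\begin{aligned}
V_0&=4\Omega+2+\frac{6\Omega-64}{7}z+\frac{249-64\Omega}{42}z^2+\frac{295-244\Omega}{77}z^3+\frac{99661-203778\Omega}{48048}z^4,\\
\frac{W_0}{N_0}&=4\Omega-4+\frac{6\Omega+32}{7}z+\frac{52-32\Omega}{21}z^2+\frac{692-2197\Omega}{693}z^3+\frac{1380-306097\Omega+2\Omega^2}{72072}z^4 .
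\end{aligned}$$

Inserting these in Eqs. (7), (10) and (12), with $z=C+\frac12C^2+\frac12C^3+\frac58C^4$, yields Table I.

**Table I.** The coefficients in $\Xi=\sum_n\Xi_nC^n/d_n$ and $B=\sum_nB_nC^n/d_n$, where $(d_0,\dots,d_4)=(1,\ 7,\ 441,\ 29106,\ 4540536)$.

| | $1$ | $\Omega$ | $\Omega^2$ | $\Omega^3$ | $\Omega^4$ | $\Omega^5$ |
|---|---|---|---|---|---|---|
| $\Xi_0$ | −16 | 4 | | | | |
| $\Xi_1$ | 216 | 24 | −4 | | | |
| $\Xi_2$ | 5592 | 3646 | −684 | 14 | | |
| $\Xi_3$ | 195240 | 251104 | −146504 | 4496 | −28 | |
| $\Xi_4$ | 30933000 | −5731938 | −69144924 | 2775528 | −31008 | 84 |
| $B_0$ | 8 | 16 | | | | |
| $B_1$ | −144 | −124 | −24 | | | |
| $B_2$ | −11292 | −2776 | −1752 | 112 | | |
| $B_3$ | 680304 | −1111340 | −363248 | 25412 | −280 | |
| $B_4$ | 274348476 | −343972224 | −134096160 | 13547520 | −250440 | 1008 |

The static limit checks this table. At $\omega=0$ the exterior solution is $X=r^3+18\lambda r^{-2}X_d$, with $X_d=\sum_n5(2M/r)^n/(n+5)$. Matching gives

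$$18\Lambda C^5X_d(R)=\frac{(4-9C)\Xi-B}{\mathcal D}\bigg|_{\Omega=0},$$

which reproduces every coefficient of Eq. (2). As a second check, the limit $C\to0$ at fixed $k$ gives $RX_*/X=3-k/7-k^2/441-\dots$, the regular wave in empty space.

**Real part of $\delta$.** At a general radius let $m=M/r$, $y=\omega r$ and $k=y^2$. The Regge–Wheeler equation becomes

$$r\partial_r\delta-5\delta+\delta^2+\frac{2m\delta-10m}{1-2m}+\frac{k}{(1-2m)^2}=0 .\tag{14}$$

The operator $r\partial_r-5$ multiplies $m^ik^j$ by $2j-i-5$. Through fourth order this vanishes only for $mk^3$, so all other coefficients follow recursively. With $\ell=\gamma_E+\ln2\omega r$, where $\gamma_E$ is Euler's constant, we find for real $\omega$

$$\begin{aligned}
\operatorname{Re}\delta={}&-\tfrac53m+\tfrac13k-\tfrac{185}{63}m^2+\tfrac89mk+\tfrac19k^2\\
&-\tfrac{1010}{189}m^3+\tfrac{214}{105}m^2k+\tfrac29mk^2-\tfrac2{27}k^3\\
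&-\tfrac{39395}{3969}m^4+\tfrac{12626}{2835}m^3k+\tfrac{74}{135}m^2k^2+\big(\tfrac{46}{81}-\tfrac49\ell\big)mk^3+\tfrac1{81}k^4 .
\end{aligned}\tag{15}$$

The $mk^3$ term is fixed by the outgoing condition. Linearize Eq. (14) in $M$ about the flat solution $X_0=e^{iy}(1+3i/y-3/y^2)$. The correction that vanishes at infinity is

$$\delta^{(1)}=-m+\frac{my^2}{X_0^2}\,\mathcal I,\qquad \mathcal I=4\int_y^\infty X_0^2\Big(\frac1y-\frac1{y^3}\Big)dy .$$

This is a sum of exponential integrals. At small $y$,

$$\operatorname{Re}\mathcal I=-\frac6{y^6}+\frac6{y^4}+\frac4{y^2}+\frac{20}3-4\ell+\dots,\qquad \operatorname{Re}X_0^{-2}=\frac{y^4}9\Big(1-\frac{y^2}3+\frac{y^6}{27}+\dots\Big).$$

The product gives all terms of Eq. (15) linear in $m$, including the constant $46/81$.

**Imaginary part of $\delta$.** Normalize $X_{\rm out}$ to unit amplitude at infinity. Its Wronskian with its complex conjugate gives

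$$(1-2m)\operatorname{Im}\delta=\frac{y}{|X_{\rm out}|^2}=\frac{y^5\,\mathcal T}{9\hat X^2},\qquad \ln\hat X=\int\operatorname{Re}\delta\,\frac{dr}r .\tag{16}$$

The integral is taken term by term, with the $m^2k$ term giving $\frac{214}{105}m^2k\ln y$. The factor $\mathcal T$ then depends only on $M\omega$.

To find it, consider the real solution $|X_{\rm out}|\sin\int\omega\,dr_*/|X_{\rm out}|^2$, which has unit amplitude at infinity. By Eqs. (15) and (16), its near-zone expansion is

$$\frac{\sqrt{\mathcal T}}{15}y^3\Big[1-\frac k{14}-\frac{13}{21}mk+(M\omega)^2\Big(\frac{22139}{33075}-\frac{214}{105}\ln y\Big)+\dots\Big].$$

Tagoshi and Sasaki [15, Eq. (30) and Appendix A] give the same solution with a different normalization. Theirs has no factor $\sqrt{\mathcal T}$, has $53486/3675$ in place of $22139/33075$, and has asymptotic amplitude

$$1-\pi M\omega+(M\omega)^2\Big[\frac{50}9+\frac{5\pi^2}6+\frac{214}{105}(\gamma_E+\ln2)\Big].$$

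Comparing the two gives, up to $O(M^3\omega^3)$,

$$\mathcal T=\mathcal S\Big\{1+(M\omega)^2\Big[\frac{110194}{6615}-\frac{428}{105}(\gamma_E+\ln2)\Big]\Big\},\qquad \mathcal S=\frac{4\pi M\omega}{1-e^{-4\pi M\omega}} .\tag{17}$$

We have collected the powers of $\pi$ into the usual Sommerfeld factor $\mathcal S$.

### C. Universal relations for the $f$-mode

From now on $\ell=\gamma_E+\ln(2M\omega_f/C)$. Put $t=\Omega-2/5$. Table I and Eq. (15) give

$$\begin{aligned}
\operatorname{Re}\mathcal D={}&20t-C\,(1.828571+6.285714\,t+6.666667\,t^2)\\
&+C^2(9.151565-13.608163\,t-4.190476\,t^2-1.111111\,t^3)\\
&+C^3(11.139246-77.777970\,t-49.066667\,t^2+\dots)\\
&+C^4\big[22.228249-3.2768\,\ell-(96.43220+23.66578\,\ell)\,t+\dots\big].
\end{aligned}\tag{18}$$

The $t$ dependence of the logarithm is already included in the last line. At $C=0$ there is one simple root, Kelvin's mode. Since $\operatorname{Im}\delta$ is of 2.5PN order, it shifts the real frequency only at 5PN. Solving Eq. (18) order by order gives

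$$\boxed{(M\omega_f)^2=\frac45C^3\Big[1+\frac8{35}C-\frac{788}{735}C^2-\frac{443384}{282975}C^3-\Big(3.17252-\frac{256}{625}\ell\Big)C^4\Big].}\tag{19}$$

The remainder is of 5PN order, and in this equation one may set $\ell=\gamma_E+\frac12\ln(16C/5)$. Together with Eq. (3), this is the frequency relation.

Next write $\omega=\omega_f-i/\tau_f$. The imaginary part of Eq. (13) gives, with a relative error of 5PN order,

$$\frac1{\omega_f\tau_f}=-\frac{(1-2C)\operatorname{Im}\delta\;\Xi}{2\Omega\,\partial_\Omega\operatorname{Re}\mathcal D}.\tag{20}$$

Along the root (19), the required factors are

$$\begin{aligned}
\ln(-5\Xi/72)&=-2.257143C-3.540227C^2-6.506243C^3-(12.62733+0.04551\ell)C^4,\\
\ln(\partial_\Omega\operatorname{Re}\mathcal D/20)&=-0.314286C-0.790748C^2-3.884663C^3-(6.16896+1.18329\ell)C^4,\\
\ln(5\Omega/2)&=0.228571C-1.098231C^2-1.317832C^3-(3.44579-0.4096\ell)C^4,\\
\ln(2\Lambda C^5)&=-5.714286C-4.920635C^2-6.128339C^3-9.04793C^4,\\
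\ln\hat X&=1.8C+2.227619C^2+1.850110C^3-(1.82934+0.04551\ell)C^4\\
&\quad+\tfrac{214}{105}(M\omega_f)^2\ln\omega_fR .
\end{aligned}\tag{21}$$

Insert Eqs. (16) and (17) in Eq. (20), and divide by $\lambda\omega_f^5/5$. The logarithm of the result is $\ln\mathcal T$ plus the first quantity in Eq. (21), minus the next three, minus twice the last. Thus

$$\boxed{\frac M{\tau_f}=\frac15\,\Lambda\,(M\omega_f)^6\,\frac{4\pi M\omega_f}{1-e^{-4\pi M\omega_f}}\;e^{\Gamma},}\tag{22}$$

where, up to terms of 4.5PN order,

$$\begin{aligned}
\Gamma={}&(M\omega_f)^2\Big(\frac{110194}{6615}-\frac{428}{105}\ell\Big)-\frac2{35}C-1.18585\,C^2\\
&+1.12437\,C^3+\Big(9.6940+\frac{512}{625}\ell\Big)C^4 .
\end{aligned}\tag{23}$$

At leading order this is the known result $M/\tau_f=32C^4/625$ [10].

Table II compares Eqs. (3), (19) and (22) with the fits of Ref. [3]. Its entries are direct evaluations of the formulas; no stellar model was integrated numerically.

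**Table II.** Frequency $f_f=\omega_f/2\pi$ and damping rate, scaled by $M_{1.4}=M/1.4M_\odot$.

| $\Lambda$ | $C(\Lambda)$ | $f_fM_{1.4}$ (kHz) | Fit [3] | Difference | $M_{1.4}/\tau_f$ (s$^{-1}$) | Fit [3] | Difference |
|---|---|---|---|---|---|---|---|
| 30 | 0.2815 | 2.966 | 2.955 | +0.4% | 9.85 | 10.02 | −1.7% |
| 100 | 0.2415 | 2.401 | 2.404 | −0.1% | 7.50 | 7.59 | −1.3% |
| 300 | 0.2071 | 1.928 | 1.935 | −0.3% | 5.14 | 5.18 | −0.8% |
| 1000 | 0.1728 | 1.480 | 1.484 | −0.2% | 3.04 | 3.05 | −0.4% |
| 3000 | 0.1450 | 1.142 | 1.140 | +0.2% | 1.740 | 1.742 | −0.1% |

The high orders are needed for the damping rate. At $\Lambda=100$, the $(M\omega_f)^2$ term of $\Gamma$ is 0.16 and the $C^4$ term is 0.03.

To estimate the truncation error, we re-expand Eq. (19) in $\zeta$:

$$\Big(\tfrac54M^2\omega_f^2\Big)^{-1/3}=\frac1\zeta+\frac{16}{15}+0.70005\,\zeta-0.03900\,\zeta^2+(0.62243-0.13653\,\ell)\,\zeta^3 .$$

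This form lowers $\omega_f$ by 0.1%, 0.2% and 0.6% at $\Lambda=1000$, 300 and 100. The effect on the damping rate is about six times larger. The agreement at $\Lambda\lesssim100$ is therefore somewhat closer than the truncation alone would lead one to expect.

### D. Dependence on the EOS

Equation (22) can also be read as a relation among three observables, with $\omega_f$ measured independently. We now determine its EOS dependence for any stable barotropic star of density $\rho(r)$. The derivation is a formal PN expansion, and mode sums are understood order by order.

Write the exterior solution as $X_++18F(\omega)X_-$, where $X_+\sim r^3$ and $X_-\sim r^{-2}$ are near-zone series in $m$ and $k$. Then $F$ is the ratio of the induced quadrupole to the tidal field, and $F(0)=\lambda$. An ambiguity in its normalization can depend only on $(M\omega)^2$, and so is of 3PN order.

At 1PN order the fluid dynamics is conservative. The tide couples to the Blanchet–Damour quadrupole moment, which contains up to two time derivatives [16]. A normal-mode expansion therefore gives

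$$F=\sum_n\frac{(q_n+\omega^2q_n')^2}{\omega_n^2-\omega^2}+c=\sum_n\frac{\lambda_n\omega_n^2}{\omega_n^2-\omega^2}+\lambda_\infty .\tag{24}$$

Here $q'_n$ and $c$ are of 1PN order, and $c$ comes from the terms of the fluid Lagrangian that are quadratic in the external field. The second form follows by partial fractions after dropping $q_n'^2$, with

$$\lambda_\infty=c-2\sum_nq_nq_n' .$$

A non-resonant term of this kind is allowed for, but left undetermined, in Ref. [6].

By completeness, $\sum_nq_nq_n'$ is the $\rho$-weighted inner product of two fixed force fields. Both it and $c$ are thus linear in $\rho$ and independent of pressure and self-gravity. We may therefore compute $\lambda_\infty$ at linear order in the density, where the star responds as free dust.

At this order, gravitational waves scatter independently off each mass element. With $\xi=\sin^2(\theta/2)$, the helicity-preserving and helicity-reversing amplitudes per unit mass are $(1-\xi)^2/\xi$ and $\xi$ [17]. They are multiplied by the form factor at momentum transfer $Q^2=4\omega^2\xi$,

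$$\int\rho\,e^{i\mathbf Q\cdot\mathbf x}d^3x=M-\omega^2\xi I+\tfrac2{15}\omega^4\xi^2J+\dots,$$

where

$$I=\tfrac23\int\rho r^2d^3x,\qquad J=\int\rho r^4d^3x .$$

The finite-size parts of the two amplitudes are then $(1-\xi)^2$ and $\xi^2$, each multiplied by $-\omega^2I+\frac2{15}\omega^4J\xi$. The two prefactors are precisely the quadrupolar angular functions. Projecting on them replaces the remaining $\xi$ by

$$\frac{\int_0^1\xi(1-\xi)^4d\xi}{\int_0^1(1-\xi)^4d\xi}=\frac16\qquad\text{and}\qquad\frac{\int_0^1\xi^5d\xi}{\int_0^1\xi^4d\xi}=\frac56 ,$$

respectively. The polar amplitude is the average of the two, $-\omega^2I+\omega^4J/15$. It is proportional to $\omega^4F$, and the Newtonian free-particle response $F=-I/\omega^2$ fixes the constant of proportionality to be one. Hence

$$\lambda_\infty=J/15 .\tag{25}$$

By Eqs. (16) and (17), the outgoing wave is $X_-+i\omega^5(1+2\pi M\omega)X_+/45$ at the present order. The modes therefore satisfy

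$$\tfrac{2i}5\,\omega^5(1+2\pi M\omega)\,F=1 .$$

Near a pole of Eq. (24), this gives $1/\tau_n=\lambda_n\omega_n^6(1+2\pi M\omega_n)/5$. Setting $\omega=0$ in Eq. (24), we obtain

$$\boxed{M^5\Lambda=\sum_n\frac{5}{\tau_n\,\omega_n^6\,(1+2\pi M\omega_n)}+\frac1{15}\int\rho r^4\,d^3x .}\tag{26}$$

The sum runs over the fluid modes, and the relative error is of 2PN order.

For the incompressible star, $J=3MR^4/7$ and $\lambda=R^5/2$ at leading order, so $J/15\lambda=2C/35$. This reproduces the 1PN term of Eq. (23), which was obtained by a different method.

Let $w_f=\lambda_f/\sum_n\lambda_n$ be the weight of the $f$-mode. Equation (26) becomes

$$\frac1{\tau_f}=\frac{w_f}5\Big(\lambda-\frac J{15}\Big)\omega_f^6\,(1+2\pi M\omega_f).\tag{27}$$

Through 1.5PN order, the EOS thus enters the three-parameter relation only through $w_f$ and $J/15\lambda$.

At Newtonian order the weight can be bounded. The norm and the energy of the displacement $\nabla(r^2Y)$ give the sum rules [18]

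$$\sum_n\lambda_n\omega_n^2=I,\qquad \sum_n\lambda_n\omega_n^4=\tfrac8{15}|E_g|,$$

where $E_g$ is the gravitational energy. With weights $\lambda_n/\lambda$, the mean of $\omega_n^2$ is $\omega_*^2=I/\lambda$. If the first pressure mode has $\omega_{p_1}>\omega_*$, Chebyshev's inequality gives

$$0\le1-w_f\le\frac{8|E_g|/15\lambda-\omega_*^4}{(\omega_{p_1}^2-\omega_*^2)^2}.\tag{28}$$

As an example, take the $n=1$ polytrope in units $M=R=1$. It has

$$\lambda=\frac{15-\pi^2}{3\pi^2},\qquad I=\frac23\Big(1-\frac6{\pi^2}\Big),\qquad |E_g|=\frac34,\qquad J=1-\frac{20}{\pi^2}+\frac{120}{\pi^4},$$

and its frequencies are $\omega_f=1.227$ and $\omega_{p_1}=3.46$ [19]. Equation (28) gives $1-w_f\le3.1\times10^{-4}$. In contrast, its Newtonian value of $M/\tau_f$ at fixed $\Lambda$ alone is 1.1% below that of the incompressible star.

The 1PN term is $J/15\lambda=0.0640\,\zeta$ for the polytrope and $0.0571\,\zeta$ for the incompressible star. The difference is 0.2% at $\Lambda=300$. Most of the EOS scatter of the two-parameter damping relation at Newtonian order is therefore inherited from the frequency, and it cancels in Eq. (27).

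## IV. Conclusion

We reduced the polar quadrupolar mode problem of the incompressible relativistic star to the recurrences (7) and the exact condition (13). Their 4PN solution gives the $f$-mode frequency and damping rate in terms of $\Lambda$. The formulas contain no fitted coefficient, agree with the realistic-EOS fits at about the percent level or better, and can be extended systematically. For an arbitrary barotropic EOS, the sum rule (26) identifies the two small quantities that control the EOS dependence of the relation among $\omega_f$, $\tau_f$ and $\Lambda$.

The coefficients beyond 1.5PN order have been derived only for the incompressible star. Table II supports their use for realistic stars, but we have not shown that they predict tabulated-EOS data more accurately than the fits do. The reduced scatter of the three-parameter relation is established only in the PN regime, and it should be tested numerically for canonical masses. We have not improved the $p_1$- and $w_1$-mode fits of Ref. [3], although Eq. (13) also contains the polar spacetime modes.
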